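\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PR}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Ex}[1]{\mathbb{E}\left(#1\right)}
\newcommand{\Red}{\mathsf{R}}

\begin{document}

\title{Deterministic Compression with Uncertain Priors\\
via the Pairwise Error Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the price of determinism in compression with uncertain priors. A
sender and a receiver hold priors on $N$ messages that agree within a factor
$2^{\Delta}$. With shared randomness the optimal redundancy is $2\Delta$ to
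first order, and Haramaty and Sudan asked whether a deterministic scheme can do
about as well. We show that the minimax redundancy of deterministic schemes is
$\min\{4\Delta,\log N\}$, up to an additive $O(\log\log N)$. Giving up shared
randomness thus doubles the redundancy but leaves the coefficient of the entropy
at one. The converse applies to every scheme. It treats each codeword as a
decoding metric, canonicalizes these metrics by their pairwise error
probabilities (PEPs), and merges them, in a way that resembles the method of Elkayam and Feder
for universal channel decoding. Two further results concern the remaining
dependence on $N$. For fixed entropy and fixed $\Delta$, a zero-error scheme has
expected length growing more slowly than every iterated logarithm of $N$. If the
tolerance $\Delta$ may increase, however slowly, with the surprisal of a
message, then no bound independent of $N$ exists. Whether such a bound exists
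for constant $\Delta$ is not decided here.
\end{abstract}

\section{Introduction}\label{sec:intro}

A compressor with an uncertain prior must be understood by a receiver whose
beliefs it knows only approximately. The sender holds a prior $P$, the receiver
holds $Q$, and the two assign every message the same probability up to a factor
$2^\Delta$. Juba, Kalai, Khanna and Sudan~\cite{jkks} introduced the problem and
achieved expected length $H(P)+2\Delta+O(1)$ with a shared random string.
Braverman and Juba~\cite{bj} proved that the term $2\Delta$ is optimal to first
order. Haramaty and Sudan~\cite{hs} asked whether a single deterministic scheme
can perform roughly as well. Their zero-error scheme has expected length
$O(H(P)+\Delta+\log\log N)$, and they left a tight analysis open. The lower
bounds of~\cite{hs} and of Golowich~\cite{golowich} apply to encoders that read a
truncated description of the prior. To our knowledge, no earlier bound separates
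general deterministic schemes from randomized ones. This paper gives the
separation and finds its size.

The difficulty in a converse is that an encoder may use the prior in any way it
likes, so its codewords have no evident structure in common. Elkayam and
Feder~\cite{ef} met a similar obstacle in comparing arbitrary channel decoding
metrics. They replace each metric by its pairwise error probability (PEP), the
chance that a random competitor does at least as well as the candidate. All PEPs
obey one Kraft-type inequality, so a whole family can be merged at a cost given
by its size.

Our converse can be phrased in these terms, with one ``metric'' per codeword. A codeword $c$ prefers $a$
to $b$ if it is ever used for $a$ while $b$ is a plausible alternative. This
preference need not be transitive, but its PEP still satisfies the inequality up
to a factor of two (Section~\ref{sec:recap}). Merging over all short codewords
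shows that a random set of competitors rules out almost all of them. The few
that remain can be ruled out one at a time. The result is a lower bound of
$H(P)+4\Delta$, up to logarithmic terms (Section~\ref{sec:converse}).

A hashing scheme attains $H(P)+4\Delta+O(\log\log N)$
(Section~\ref{sec:ach}). The minimax deterministic redundancy is therefore
\begin{equation}\label{eq:main}
  \Red(N,\Delta)=\min\{4\Delta,\log N\}+O(\log\log N),
\end{equation}
with an absolute implied constant. In particular, the performance of~\cite{jkks}
cannot be attained without randomness.

Haramaty and Sudan also asked whether the dependence on $N$ is necessary when
$\Delta$ is fixed. We do not settle this, but we narrow it from both sides
(Section~\ref{sec:universe}). The term $\log\log N$ is not necessary for bounded
entropy, even with zero error. Some dependence on $N$ is necessary as soon as the
tolerance is an unbounded function of the surprisal.

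\section{Recap and Extension of the PEP}\label{sec:recap}

Let $V$ be a finite set with a distribution $\pi$, and let $X\sim\pi$. For a
metric $m:V\to\mathbb R$, the PEP with ties counted as errors is
$p(a)=\pi\{b:m(b)\ge m(a)\}$. The Kraft-type inequality of~\cite{ef} rests on
the tail bound $\PR{p(X)\le t}\le t$, which holds whatever the metric. Their
universal decoder scores a candidate by its smallest PEP over a family.

We need this for preferences that do not come from scores. A relation $\succ$ on
$V$ is \emph{asymmetric} if $a\succ b$ excludes $b\succ a$. In particular
$a\not\succ a$. Its PEP is
\[
  p(a)\triangleq\pi\{b:\ a\not\succ b\}.
\]

\begin{lemma}[Merge bounds for relations]\label{lem:merge}
Let $p_1,\dots,p_C$ be the PEPs of $C$ asymmetric relations on $V$. For all
$t\ge0$ and $s>0$,
\begin{align}
  \PR{\min_c p_c(X)\le t}&\le 2Ct,\label{eq:tail}\\
  \Ex{\sum_c e^{-s\,p_c(X)}}&\le \frac{2C}{s}.\label{eq:moment}
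\end{align}
\end{lemma}

\begin{IEEEproof}
Fix one relation, let $G=\{a:p(a)\le t\}$, and let $X'$ be an independent copy
of $X$. At least one of $X\not\succ X'$ and $X'\not\succ X$ always holds. By
symmetry,
\[
  \pi(G)^2\le2\,\PR{X\in G,\ X\not\succ X'}\le 2t\,\pi(G),
\]
so $\pi(G)\le2t$. A union bound gives \eqref{eq:tail}. Also
\[
  \Ex{e^{-sp(X)}}=\int_0^\infty se^{-st}\,\PR{p(X)\le t}\,dt\le\frac2s,
\]
and summing over the family gives \eqref{eq:moment}.
\end{IEEEproof}

The factor two comes from the standard count of high-scoring players in a
tournament, used for example in the analysis of the jackknife+~\cite{barber}.

\section{Framework and Definitions}\label{sec:framework}

The messages form the set $[N]=\{1,\dots,N\}$, with $N\ge4$. Logarithms are to
base two, and $\log^*N$ is the number of times the logarithm must be applied to
$N$ to reach a value at most one. Two nonnegative vectors $P,Q$ are
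\emph{$\Delta$-close} if $2^{-\Delta}Q(a)\le P(a)\le2^\Delta Q(a)$ for every $a$.
A \emph{prior} is a probability vector on $[N]$.

\begin{definition}[Scheme and redundancy]\label{def:scheme}
Following~\cite{hs}, a \emph{deterministic scheme with tolerance $\Delta$}
consists of an encoder $E(P,a)\in\{0,1\}^*$ and a decoder $D$ such that
$D(Q,E(P,a))=a$ for all $\Delta$-close priors $P,Q$ and all $a\in[N]$. Its
expected length is $L(P)=\sum_aP(a)|E(P,a)|$. The \emph{minimax redundancy} is
\[
  \Red(N,\Delta)\triangleq\inf_{(E,D)}\ \sup_P\ \bigl(L(P)-H(P)\bigr).
\]
\end{definition}

No prefix condition is imposed. The converse uses correctness only through the
next lemma: two senders who might face the same receiver cannot use one codeword
for different messages.

\begin{lemma}[Common receiver]\label{lem:common}
Let $\Delta\ge1$, and let $P,P'$ be $2\Delta$-close priors with
$\sum_x\min\{P(x),P'(x)\}\ge2^{-\Delta}$. In every scheme with tolerance
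$\Delta$, $E(P,a)\ne E(P',b)$ whenever $a\ne b$.
\end{lemma}

\begin{IEEEproof}
Put $Q_-=2^{-\Delta}\max\{P,P'\}$ and $Q_+=2^\Delta\min\{P,P'\}$. Then
$Q_-\le Q_+$ pointwise, $Q_-$ has total mass at most one, and $Q_+$ has total
mass at least one. Some convex combination $Q$ of the two is therefore a prior.
It is $\Delta$-close to both $P$ and $P'$, so $D(Q,\cdot)$ maps $E(P,a)$ to $a$
and $E(P',b)$ to $b$.
\end{IEEEproof}

\section{The Converse}\label{sec:converse}

Throughout this section, fix a scheme with tolerance $\Delta\ge6$ and an integer
$h\ge0$, the target entropy, such that
\begin{equation}\label{eq:range}
  \lambda\triangleq h+4\Delta\le\min\{\log N,\ 2^{\Delta-1}\}.
\end{equation}
Set
\[
  \alpha=2^\Delta,\qquad k=2^h,\qquad
  n=\Bigl\lfloor\frac{2^\lambda}{4\lambda}\Bigr\rfloor,\qquad
  \Lambda=\frac{k\alpha^2}{16\lambda}.
\]
Then $k\alpha^4=2^\lambda$ and $\alpha\ge2\lambda\ge48$. It follows that
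\begin{equation}\label{eq:sizes}
  k\le\Lambda,\qquad 2k\le\frac{2^\lambda}{8\lambda}\le n<N.
\end{equation}

\subsection{Three-level priors}

Call a pair $T\subseteq A\subseteq[n]$ \emph{admissible} if $|T|=k$ and
$|A|\le4\Lambda$. The set $T$ holds the likely messages, and $A\setminus T$ holds
their plausible alternatives. Define
\begin{equation}\label{eq:prior}
  P_{T,A}(x)=
  \begin{cases}
    (1-1/\lambda)/k, & x\in T,\\
    1/(k\alpha^2), & x\in A\setminus T,\\
    1/(k\alpha^4), & x\in[n]\setminus A,
  \end{cases}
\end{equation}
and put all remaining mass on the message $n+1$. The second and third levels each
carry mass at most $1/(4\lambda)$, so
\begin{equation}\label{eq:dummy}
  \frac1{2\lambda}\le P_{T,A}(n+1)\le\frac1\lambda .
\end{equation}
Apply the chain rule to the partition into $T$, $[n]\setminus T$ and $\{n+1\}$.
It places the entropy between $(1-1/\lambda)h$ and
$\log3+h+(\log n)/(2\lambda)$. Hence
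\begin{equation}\label{eq:entropy}
  h-1\le H(P_{T,A})\le h+3 .
\end{equation}

\subsection{Codewords as decoding metrics}

We compare two messages while holding the other likely messages fixed.

\begin{definition}[Preference of a codeword]\label{def:pref}
Let $S\subset[n]$ have $k-1$ elements, let $V_S=[n]\setminus S$, and let $c$ be a
binary string. For distinct $a,b\in V_S$, write $a\succ_{S,c}b$ if there is an
admissible pair $(S\cup\{a\},A)$ with
\[
  b\in A\qquad\text{and}\qquad E(P_{S\cup\{a\},A},a)=c .
\]
\end{definition}

\begin{lemma}[Asymmetry]\label{lem:asym}
Every relation $\succ_{S,c}$ is asymmetric.
\end{lemma}

\begin{IEEEproof}
Suppose $(T,A)$ witnesses $a\succ_{S,c}b$ and $(T',A')$ witnesses
$b\succ_{S,c}a$. Then $T=S\cup\{a\}\subseteq A'$ and $T'=S\cup\{b\}\subseteq A$.
Write $P=P_{T,A}$ and $P'=P_{T',A'}$.

On $T$ we have $P\le1/k$ and $P'\ge1/(k\alpha^2)$. On $[n]\setminus T$ we have
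$P\le1/(k\alpha^2)$ and $P'\ge1/(k\alpha^4)$. At $n+1$ the ratio is at most two,
by \eqref{eq:dummy}. Thus $P\le\alpha^2P'$, and by symmetry the priors are
$2\Delta$-close. Their common mass is at least $1/(2\lambda)\ge1/\alpha$, again
by \eqref{eq:dummy}. Lemma~\ref{lem:common} now contradicts
$E(P,a)=c=E(P',b)$.
\end{IEEEproof}

Let $p_{S,c}$ denote the PEP of $\succ_{S,c}$ under the uniform distribution on
$V_S$. For each $S$, Lemma~\ref{lem:merge} applies to any finite family of
codewords.

\subsection{The lower bound}

\begin{theorem}[Converse]\label{thm:converse}
Let $\Delta\ge6$ and let the integer $h\ge0$ satisfy \eqref{eq:range}. For every
deterministic scheme with tolerance $\Delta$ there is a prior $P$ with
$h-1\le H(P)\le h+3$ and
\[
  L(P)\ \ge\ H(P)+4\Delta-2\log(h+4\Delta)-19 .
\]
\end{theorem}

\begin{IEEEproof}
Let $\ell=\lfloor\lambda-2\log\lambda-13\rfloor$, which is positive because
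$\lambda\ge24$. Call a string \emph{short} if its length is less than $\ell$. The
number $C$ of short strings satisfies
\begin{equation}\label{eq:C}
  C\le 2^{\lambda-13}/\lambda^2 .
\end{equation}

\emph{Step 1: blockers.} Let $T\subset[n]$ have $k$ elements, let $a\in T$, and
put $S=T\setminus\{a\}$. Call $b\in[n]\setminus T$ a \emph{blocker} of $(a,c)$ if
$a\not\succ_{S,c}b$. By Definition~\ref{def:pref},
\begin{equation}\label{eq:block}
  (T,A)\text{ admissible and $A$ contains a blocker of }(a,c)
  \quad\Longrightarrow\quad E(P_{T,A},a)\ne c .
\end{equation}
Write $v=|V_S|=n-k+1\ge n/2$. The PEP counts the blockers and $a$ itself, so
$(a,c)$ has exactly $v\,p_{S,c}(a)-1$ blockers.

Now draw $T$ uniformly among the $k$-subsets of $[n]$. Independently, draw
$r=\lceil\Lambda\rceil$ competitors i.i.d.\ and uniformly from $[n]$. If $X$ is
uniform on $T$, then, given $S=T\setminus\{X\}$, the message $X$ is uniform on
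$V_S$. We may therefore apply Lemma~\ref{lem:merge} conditionally on $S$.

\emph{Step 2: few messages own a short codeword.} Call $a\in T$ \emph{protected}
if $(a,c)$ has no blocker for some short $c$. This says that the merged PEP
$\min_cp_{S,c}(a)$ equals $1/v$. By \eqref{eq:tail}, \eqref{eq:sizes} and
\eqref{eq:C}, the expected number of protected messages is at most
\[
  k\cdot\frac{2C}{v}\le\frac{4kC}{n}\le\frac{k}{256\lambda}\le\frac{k}{3\lambda}.
\]

\emph{Step 3: random competitors block almost everything else.} For $a\in T$ and
short $c$, call $(a,c)$ \emph{missed} if it has a blocker but none of the $r$
competitors is one. If it has a blocker and $p=p_{S,c}(a)$, then
$vp-1\ge vp/2\ge np/4$. Given $T$, it is thus missed with probability at most
$e^{-rp/4}$. By \eqref{eq:moment}, the expected number of missed pairs is at most
\[
  k\cdot\frac{8C}{r}\le\frac{k\,2^{\lambda}}{1024\,\lambda^2\Lambda}
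  =\frac\Lambda4\le\frac\Lambda3 ,
\]
where we used $\Lambda^2=k2^\lambda/(256\lambda^2)$.

\emph{Step 4: the bad prior.} By Markov's inequality, some outcome has at most
$k/\lambda$ protected messages and at most $\Lambda$ missed pairs. Fix it. Let
$A$ consist of $T$, the $r$ competitors, and one blocker for each missed pair.
Then $|A|\le k+2\Lambda+\Lambda\le4\Lambda$, so $(T,A)$ is admissible.

If $a\in T$ is not protected, $A$ contains a blocker of $(a,c)$ for every short
$c$. By \eqref{eq:block}, $|E(P_{T,A},a)|\ge\ell$. Hence
\[
  L(P_{T,A})\ge(1-1/\lambda)^2\,\ell\ge\ell-2\ge\lambda-2\log\lambda-16 .
\]
Combining this with \eqref{eq:entropy} proves the theorem.
\end{IEEEproof}

\begin{remark}[Relation to one-round coloring]
For $h=0$ the set $S$ is empty. The combinatorial core of the proof is then the
quadratic lower bound for one-round distributed coloring of Kuhn and
Wattenhofer~\cite{kw}, sharpened by Hefetz, Kuhn, Maus and Steger~\cite{hkms}.
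Viewing a color as an orientation, and blocking the surviving colors
individually, are ideas from that literature. Two further ingredients are needed
here. The floor in \eqref{eq:prior} makes $(T,A)$ a complete description of the
prior, so the bound covers all encoders. The relations indexed by $S$ let one
sample of competitors serve $2^h$ likely messages, so the penalty $4\Delta$ adds
to the entropy. Embedding a worst-case communication problem in a family of
priors follows~\cite{bj}.
\end{remark}

\begin{remark}[Allowing failures]
Haramaty and Sudan also consider encoders that may declare failure with some
probability under $P$. For $h=0$, Theorem~\ref{thm:converse} holds even if that
probability is $1/2$. Lemma~\ref{lem:asym} concerns only successful encodings, and
the single message of $T$ is unprotected and too likely to be dropped.
\end{remark}

\section{Achievability and the Minimax Redundancy}\label{sec:ach}

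A function $g$ \emph{isolates} $a$ in a set $A\ni a$ if $g(a)\ne g(b)$ for all
$b\in A\setminus\{a\}$. The zero-error scheme of~\cite{hs} sends the index and the
value of a hash function that isolates the message from its competitors. Their
family isolates \emph{every} element of every set of a given size. The index is
then at least as long as the value, and their proof gives
$2H(P)+4\Delta+\log\log N+O(1)$ bits.

We ask only that most likely messages be isolated, and send the others
uncompressed. The required property is a form of lossless expansion, as used for
set membership in~\cite{bmrv} and for probabilistic compression in~\cite{bz}.
Write $\nu=\lceil\log N\rceil$ and $\beta=2^{2\Delta}$.

\begin{lemma}[Almost-isolating families]\label{lem:hash}
Let $J=\lceil3\beta\nu^3\rceil$. For each integer $t\ge0$ there are functions
$g_{t,1},\dots,g_{t,J}$ from $[N]$ to $\{0,1\}^{t+\lceil2\Delta\rceil+4}$ with the
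following property. In every $A\subseteq[N]$ with $|A|\le\beta2^t$, fewer than
$2^t/\nu^2$ elements are isolated by none of these functions.
\end{lemma}

\begin{IEEEproof}[Proof sketch]
A random function leaves $s$ given elements all non-isolated with probability at
most $2^{-s}$. A union bound over the sets finishes the argument. The full proof
is in Appendix~\ref{app:hash}.
\end{IEEEproof}

\begin{theorem}[Achievability]\label{thm:ach}
For all $N\ge4$ and $\Delta\ge0$ there is a deterministic scheme with tolerance
$\Delta$ such that, for every prior $P$,
\[
  L(P)\le H(P)+4\Delta+4\log\lceil\log N\rceil+16 .
\]
\end{theorem}

\begin{IEEEproof}
\emph{Encoding.} A message $a$ with $P(a)\ge1/N$ has \emph{class}
$t=\lceil\log(1/P(a))\rceil\in\{0,\dots,\nu\}$. It belongs to the set
$A_t=\{b:P(b)\ge2^{-t}/\beta\}$, and $|A_t|\le\beta2^t$. If some $g_{t,j}$
isolates $a$ in $A_t$, take the least such $j$. Send a bit $0$, followed by $t$,
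$j$ and $g_{t,j}(a)$. In every other case send a bit $1$, followed by $a$ in $\nu$
bits.

\emph{Decoding.} On receiving $(0,t,j,z)$, output a message of largest
$Q$-probability among those with $g_{t,j}(b)=z$. If $Q(b)\ge Q(a)$, then
$P(b)\ge P(a)/\beta$, so $b\in A_t$. Isolation then forces $b=a$.

\emph{Length.} The fields of a hashed message have lengths at most $1$,
$\log\nu+1$, $2\Delta+3\log\nu+3$ and $\log(1/P(a))+2\Delta+6$. Their sum is
\begin{equation}\label{eq:length}
  \log\frac1{P(a)}+4\Delta+4\log\nu+11 .
\end{equation}
A message with $P(a)<1/N$ uses $\nu+1$ bits, which is also at most
\eqref{eq:length}. The remaining messages are those that are not isolated. Class
$t$ contains fewer than $2^t/\nu^2$ of them, each of probability less than
$2^{1-t}$. Over all classes they contribute at most $2(\nu+1)^2/\nu^2\le5$ bits to
the expectation.
\end{IEEEproof}

\begin{corollary}[The price of determinism]\label{cor:main}
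Let $N\ge4$, $\Delta\ge0$ and $m=\min\{4\Delta,\log N\}$. Then
\[
  m-2\log\log N-24\ \le\ \Red(N,\Delta)\ \le\ m+4\log\lceil\log N\rceil+16 .
\]
Moreover, $\Red(N,\Delta)\ge4\Delta-2\log\Delta-23$ whenever $\Delta\ge6$ and
$N\ge2^{4\Delta}$.
\end{corollary}

\begin{IEEEproof}
For the upper bound, use the better of Theorem~\ref{thm:ach} and uncompressed
transmission. If $m<24$, the lower bound follows from $\Red\ge0$, which a point
mass shows. Otherwise apply Theorem~\ref{thm:converse} with $h=0$ and tolerance
$m/4\le\Delta$. Condition \eqref{eq:range} holds because $4x\le2^{x-1}$ for
$x\ge6$. This gives $\Red\ge m-2\log m-19$, and both lower bounds follow.
\end{IEEEproof}

\begin{remark}[Comparison with shared randomness]
With shared randomness the zero-error redundancy is at most
$2\Delta+O(1)$~\cite{jkks}. On large universes it is at least
$2\Delta-3\log\Delta-O(1)$~\cite{bj}. Corollary~\ref{cor:main} shows that
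determinism costs at least $2\Delta-O(\log\Delta)$ further bits for every
$N\ge2^{4\Delta}$. If also $\log\log N=o(\Delta)$, the deterministic redundancy is
$(4+o(1))\Delta$.
\end{remark}

\section{The Dependence on the Universe Size}\label{sec:universe}

When $\Delta$ is fixed and $N\to\infty$, the error term in \eqref{eq:main}
dominates. This section gives one positive and one negative result for that
regime.

\subsection{Zero error below every iterated logarithm}

For the recursion we allow arbitrary nonnegative weight vectors $w$, with total
mass $|w|$. A \emph{weighted scheme of slope $\kappa\ge1$} for $(N,\Delta)$
encodes each $a$ with $w(a)>0$ by a self-delimiting string of length at most
$\kappa\,(1+\log(|w|/w(a)))$. The string must be decoded correctly from every $w'$
that is $\Delta$-close to $w$. The next lemma replaces messages by bit positions,
as in the coloring algorithm of Cole and Vishkin~\cite{cv}.

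\begin{lemma}[Universe reduction]\label{lem:reduce}
A weighted scheme of slope $\kappa$ for $(\lceil\log N\rceil,2\Delta)$ yields one
of slope $2^{3\Delta+3}\kappa$ for $(N,\Delta)$.
\end{lemma}

\begin{IEEEproof}
Place the messages at the leaves of a complete binary tree of depth
$\nu=\lceil\log N\rceil$, giving unused leaves weight zero. Let $w(v)$ be the
weight below node $v$. For an internal node $v$ on the path to $a$, let $v^+$ be
the child toward $a$ and $v^-$ the other child. Call $v$ \emph{contested} if
$w(v^-)\ge w(v^+)/\beta$, where $\beta=2^{2\Delta}$. At any other node of the
path, $w'(v^-)<w'(v^+)$, so the receiver finds the right child by taking the
heavier one.

Let $v_1,\dots,v_q$ be the contested nodes from the top down. Let $u_0$ be the
root and $u_i=v_i^+$. For $0\le s<\nu$ define
\[
  \omega_i(s)=\sum_{v}w(v0)\,w(v1),
\]
where $v$ ranges over the nodes of depth $s$ in the subtree rooted at $u_{i-1}$,
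and $v0,v1$ are its children. For each $i$ the encoder sends a bit $1$, then the
depth $s_i$ of $v_i$, encoded by the given scheme with weights $\omega_i$, and
then one bit naming $v_i^+$. It ends with a bit $0$.

Suppose the receiver knows $u_{i-1}$. The same formula with $w'$ gives a vector
$2\Delta$-close to $\omega_i$, so the receiver recovers $s_i$. It follows heavier
children down to $v_i$ and reads $u_i$. After the final bit it follows heavier
children down to $a$.

For the length, put $I=\log(|w|/w(a))$. Each pair of leaves has one lowest common
ancestor, so $|\omega_i|\le w(u_{i-1})^2$. Since $v_i$ is contested,
\[
  \omega_i(s_i)\ge w(u_i)^2/\beta>0,\qquad w(u_{i-1})\ge(1+1/\beta)\,w(u_i).
\]
The second inequality and $\log(1+1/\beta)\ge1/\beta$ give $q\le\beta I$. By the
first, $s_i$ costs at most $\kappa\bigl(1+2\Delta+2\log(w(u_{i-1})/w(u_i))\bigr)$
bits. The logarithms telescope, so the total length is at most
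\[
  1+2q+\kappa\bigl(q(1+2\Delta)+2I\bigr)
  \le\kappa\bigl(1+(2+\beta(3+2\Delta))I\bigr)
  \le2^{3\Delta+3}\kappa\,(1+I),
\]
using $3+2\Delta\le3\cdot2^\Delta$.
\end{IEEEproof}

\begin{theorem}[Zero error with $\log^*$ dependence]\label{thm:logstar}
There is a deterministic scheme with tolerance $\Delta$ such that, for every
prior $P$,
\[
  L(P)\le1+\kappa\,\bigl(1+H(P)\bigr),\qquad
  \log\kappa=3(\Delta+1)\,2^{\log^*N}.
\]
For fixed $\Delta$, this $\kappa$ grows more slowly than every fixed iterate of
the logarithm of $N$.
\end{theorem}

\begin{IEEEproof}
A universe of two messages admits slope one. The map
$N\mapsto\lceil\log N\rceil$ reaches two in at most $j=\log^*N$ steps.
Lemma~\ref{lem:reduce} thus gives a slope whose logarithm is at most
$\sum_{i<j}(3\cdot2^i\Delta+3)\le3(\Delta+1)2^j$. One more flag bit allows messages
of probability zero to be sent uncompressed.
\end{IEEEproof}

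\begin{remark}[Comparison with Haramaty--Sudan]
The second scheme of~\cite{hs} has expected length
$2^{O(H(P)/\epsilon+\Delta\log^*N)}$ and fails with probability up to $\epsilon$.
Theorem~\ref{thm:logstar} never fails and is linear in the entropy. Its dependence
on $\log^*N$ is doubly rather than singly exponential.
\end{remark}

\subsection{A slowly growing tolerance}

Let $\delta:[0,\infty)\to[1,\infty)$ be nondecreasing. Call two priors of full
support \emph{$\delta$-close} if, for every $a$,
\[
  \Bigl|\log\frac{P(a)}{Q(a)}\Bigr|\le
  \delta\Bigl(\log\frac1{\max\{P(a),Q(a)\}}\Bigr).
\]
A constant $\delta$ gives the earlier notion. An increasing $\delta$ lets the two
parties disagree somewhat more about very unlikely messages.

\begin{theorem}[The dependence on $N$ is necessary]\label{thm:growing}
Suppose $\delta$ is unbounded. For every integer $\ell\ge1$ there is an $N$ such
that every deterministic scheme that is correct on all $\delta$-close pairs has a
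prior $P$ with $H(P)\le4$ and $L(P)\ge\ell/16$.
\end{theorem}

\begin{IEEEproof}[Proof sketch]
Fix the head of the prior, and let two players choose its tail, one probability
level at a time. If only short codewords occur, the second player can force a
particular codeword. Ramsey's theorem gives two heads, one a shift of the other,
that force the same codeword. Playing the two strategies against each other
produces close priors that use it for different messages. The full proof is in
Appendix~\ref{app:game}.
\end{IEEEproof}

\begin{remark}[Origin and limits of the argument]
Shifted heads appear in the lower bound of~\cite{hs} for encoders that ignore the
tail. The game, which handles encoders that read the whole tail, adapts the
determinacy method of Marks~\cite{marks}; see~\cite{brandt} for its use in
distributed computing. The argument needs a tolerance of order $\ell$ somewhere in
the tail. It therefore gives no growth with $N$ when $\delta$ is constant.
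\end{remark}

\section{Conclusion}\label{sec:conc}

The PEP, used in~\cite{ef} to build universal decoders, also limits what a
universal encoder can do. Two points summarize the results.

\emph{Determinism doubles the redundancy.} The minimax redundancy is
$\min\{4\Delta,\log N\}$ up to $O(\log\log N)$ (Corollary~\ref{cor:main}), against
$2\Delta$ with shared randomness. The entropy keeps the coefficient one
(Theorem~\ref{thm:ach}).

\emph{The dependence on the universe is very weak, but removing it would require a
uniformly bounded tolerance.} It falls below every iterated logarithm at bounded
entropy (Theorem~\ref{thm:logstar}). It cannot vanish under any unbounded tolerance
(Theorem~\ref{thm:growing}).

Two questions remain open:
\begin{itemize}
\item \emph{Constant tolerance.} Is there a deterministic scheme whose expected
length is bounded by a function of $H(P)$ and $\Delta$ alone?
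\item \emph{Individual messages.} Theorem~\ref{thm:ach} controls the average
length. The minimax value of $\max_a\{|E(P,a)|+\log P(a)\}$ is not determined here.
\end{itemize}

\appendices

\section{Proof of the Isolation Lemma}\label{app:hash}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:hash}]
Let $s=\lceil2^t/\nu^2\rceil$ and $n_t=\beta2^t$. Fix $S\subseteq A\subseteq[N]$
with $|S|=s$ and $|A|\le n_t$. Let $g$ be a uniformly random function into the
stated range, which has at least $16n_t$ elements.

Reveal $g$ first on $A\setminus S$, and then on $S$ one element at a time. Call an
element of $S$ a \emph{repeat} if its value has already appeared. Given the past,
each element is a repeat with probability at most $1/16$. Suppose no element of $S$
is isolated. Then every non-repeat in $S$ is followed by a repeat with the same
value, so there are at least $s/2$ repeats. This has probability at most
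$2^s\,16^{-s/2}=2^{-s}$.

For $J$ independent functions, the probability that none isolates any element of
$S$ is at most $2^{-Js}\le2^{-3\nu n_t}$. A pair $(A,S)$ is specified by a list of
$\lfloor n_t\rfloor$ messages, with repetitions allowed, each marked by one bit. So
there are at most $(2N)^{n_t}\le2^{2\nu n_t}$ pairs. By a union bound, some family
is good for all of them. For that family every $A$ has at most $s-1<2^t/\nu^2$
elements that no function isolates.
\end{IEEEproof}

\section{Proof of the Growing-Tolerance Theorem}\label{app:game}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:growing}]
Let $C=2^\ell$ and $\gamma=2\log(C+1)+2$. Choose an integer $W\ge1$ with
$\delta(W)\ge\gamma$. By Ramsey's theorem, choose $n$ so that every $C$-coloring of
the $(2W+1)$-subsets of $[n]$ has a monochromatic set of size $2W+2$. The universe
is $[n+1]$. Put
\[
  \tau_r=r\quad(0\le r\le W),\qquad \tau_r=W+(r-W)\gamma\quad(r\ge W),
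\]
and choose an integer $M\ge W+2$ with $n2^{-\tau_M/2}\le1$.

\emph{Step 1: the game.} A \emph{window} is a sequence $x_{-W}<\dots<x_W$ in $[n]$.
Its game has rounds $r=W+1,\dots,M-1$. In round $r$ the attacker names at most
$C^{r-W-1}$ elements of $[n]$, and then the defender names at most $C^{r-W}$.

A play defines a level function $f$ on $[n]$. Set $f(x_i)=|i|$. For any other $x$,
let $f(x)$ be the first round in which $x$ is named, or $M$ if it is never named. At
most $(C+1)^{r-W}$ elements have level $r$ for $W<r<M$. Hence
\[
  \sum_{x\in[n]}2^{-\tau_{f(x)}/2}
  \le\Bigl(1+2\sum_{i\ge1}2^{-i/2}\Bigr)+\sum_{i\ge1}2^{-i}+1\le8 .
\]
Define $P_f(x)=2^{-\tau_{f(x)}}/16$ on $[n]$, and put the remaining mass, which is
at least $1/2$, on $n+1$. Then $\sum_x\sqrt{P_f(x)}\le3$, so Jensen's inequality
gives $H(P_f)\le2\log3<4$.

The \emph{outcome} of the play is $E(P_f,x_0)$. Since $P_f(x_0)=1/16$, we are done
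if some outcome has length at least $\ell$. Assume instead that all outcomes, for
all windows, lie among the fewer than $C$ shorter strings.

\emph{Step 2: the defender can force an outcome.} Fix a window. The game is finite
and has perfect information. If the defender can force no string $c$, then for each
short $c$ the attacker has a strategy that avoids $c$.

Run these strategies in parallel copies of the game. In each round, let the defender
answer in every copy with the union of all the attackers' moves. This is legal
because there are fewer than $C$ copies. All copies produce the same $f$, so their
common outcome differs from every short string. This is a contradiction.

\emph{Step 3: two strategies meet.} Color each window by a string that the defender
can force. There are $x_{-W}<\dots<x_{W+1}$ such that the windows
$(x_{-W},\dots,x_W)$ and $(x_{-W+1},\dots,x_{W+1})$ have the same color $c$. Their
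centers are $x_0$ and $x_1$.

Play both games, with each defender forcing $c$. In round $W+1$ the attacker names
$x_{W+1}$ in the first game and $x_{-W}$ in the second. In each later round the
attacker copies the defender's previous move from the other game. The size limits
allow this.

Let $f,f'$ be the resulting level functions. The common window elements have levels
differing by one. Each of $x_{-W},x_{W+1}$ has level $W$ in one game and $W+1$ in
the other. Any other element named in round $r$ of one game has level at most $r+1$
in the other. Therefore $|f-f'|\le1$ everywhere.

\emph{Step 4: the priors are close.} Suppose $f(x)\ne f'(x)$, and let $r$ be the
smaller level. Then $|\log(P_f(x)/P_{f'}(x))|=\tau_{r+1}-\tau_r$. For $r<W$ this
equals $1$. For $r\ge W$ it equals $\gamma\le\delta(W)$. In both cases it is at most
$\delta(\tau_r+4)$, as required. At $n+1$ the ratio is at most two.

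Thus $P_f$ and $P_{f'}$ are $\delta$-close. A receiver holding $P_f$ must decode $c$
both as $x_0$ and as $x_1$, which is impossible.
\end{IEEEproof}

\end{document}
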